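\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[numbers]{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\GbO}{G_\O^{(\beta)}}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Powers of Brownian Green Potentials via Minkowski's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
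Let $g$ be the Brownian Green kernel of a regular open set in $\RR^d$, $d\ge3$. Dellacherie, Duarte,
Mart\'inez, San Mart\'in and Vandaele proved that $g^\beta$ is the Green kernel of a unique Feller process
when $1\le\beta<d/(d-2)$. We give a short proof, based on Minkowski's inequality and a balayage argument.
It uses no discretization and no result on matrices, and it treats bounded and unbounded sets together.
In dimension $2$ the method covers every power $\beta\ge1$. It also covers $\exp(\alpha g)$, $0<\alpha<2\pi$,
on sets of finite area, and we show that this restriction cannot be dropped.
\end{abstract}

\section{Introduction and Main Results}

Let $\O\subset\RR^d$ be a nonempty open set which is regular, meaning that Brownian Motion (BM) started at
any boundary point hits $\O^c$ immediately. Let $g=g_\O$ be the Green kernel of BM killed on leaving $\O$.
This note is about the operator
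$$
\GbO F(x)=\int_\O g(x,y)^\beta F(y)\,dy .
$$
We write $\hat\O=\O\cup\{\partial\}$ for the one point compactification of $\O$. Unless stated otherwise,
$\partial$ is a cemetery and functions vanish there. Our purpose is to give a simple proof of the main
theorem of \cite{DDMSV}.

\begin{theorem}
\label{the:1}
Let $\O\subset\RR^d$ be a regular open set, $d\ge3$, and let $\beta\in\big[1,\frac d{d-2}\big)$. Then $\GbO$ is
the Green potential of a unique Feller semigroup on $\C_0(\O)$. Thus there is a Feller process $X$ with
c\`adl\`ag paths in $\hat\O$, unique in law, such that
\begin{equation}
\label{eq:main}
\GbO F(x)=\EE_x\left(\int_0^\infty F(X_t)\,dt\right),\qquad x\in\O,\quad F\in\C_b(\O)\cap L^1(\O,dx).
\end{equation}
\end{theorem}

The same method gives the planar extension.

\begin{theorem}
\label{the:2}
Let $\O\subset\RR^2$ be a regular Greenian open set.
\begin{enumerate}
\item For every $\beta\ge1$, $\GbO$ is the Green potential of a unique Feller semigroup on $\C_0(\O)$.
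\item Let $\alpha\in(0,2\pi)$ and suppose $\O$ has finite area. With $g(\partial,\cdot)=0$, the operator
$F\mapsto\int_\O e^{\alpha g(\cdot,y)}F(y)\,dy$ is the Green potential of a unique Feller semigroup on
$\C(\hat\O)$. Here $\partial$ is an ordinary state.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 is Theorem 1.2(1) of \cite{DDMSV}. Part 2 differs from Theorem 1.2(2) there, which has no condition on
the area and does not name the state space. Proposition \ref{pro:no} shows that both changes are needed: the
assertion fails on $\C_0(\O)$ for a disc, and on both spaces for a half-plane. Our numbering refers to the arXiv
version of \cite{DDMSV}. The abstract of the journal version also lists the kernel $e^{\alpha g}-1$, which we
do not consider.
\end{remark}

Stability under powers was first found for inverse $M$-matrices, by Chen \cite{Chen} for integer exponents
and by Dellacherie, Mart\'inez and San Mart\'in \cite{DMSM} for real ones. Eisenbaum \cite{Eisenbaum} carried it
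over to continuous Green kernels. The proof of Theorem \ref{the:1} in \cite{DDMSV}, the only one we know, also
starts from the matrix theorem. It approximates BM by random walks and $\O$ by unions of cubes to get the
Complete Maximum Principle (CMP). It then builds a Ray process, excludes branching points, and reaches
unbounded sets by time changes.

We work with the kernel itself. For $h\ge0$, the number $(\GbO h(x))^{1/\beta}$ is the norm of $g(x,\cdot)$ in
$L^\beta(h\,dy)$. It is therefore subharmonic in $x$ off the support of $h$, and can be compared with
superharmonic functions. The comparisons with $1$ and with $g(\cdot,z)$ are enough to give the CMP.

The ideas surrounding this observation are not new. Convexity also underlies the matrix proofs. The passage,
by balayage and symmetry, from a comparison with point potentials to the domination principle goes back to
Ninomiya \cite{Ninomiya}; see also Kishi \cite{Kishi}. Proposition \ref{pro:hunt} is a symmetric form of Hunt's
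theorem \cite{Hunt}, and we prove it along the lines of Yosida \cite{Yosida}. Testing against potentials of small
balls, at the end of Section \ref{sec:feller}, is taken from Lemma 3.8 of \cite{DDMSV}. We use no result of these
papers. Beyond classical potential theory, we quote only Schauder's fixed point theorem and the
Hille--Yosida theory of Feller processes.

Section \ref{sec:cmp} establishes the CMP and Section \ref{sec:feller} constructs the semigroup, which completes the
proof of Theorem \ref{the:1}. Section \ref{sec:plane} is devoted to the plane.

For a locally compact separable metric space $E$, the spaces $\C_b(E)$, $\C_0(E)$, $\C_c(E)$ consist of the
continuous functions that are, respectively, bounded, null at infinity, and compactly supported. A Feller
semigroup is a strongly continuous semigroup $(P_t)$ of positive contractions of $\C_0(E)$. An operator $K$ is
its Green potential if $KF=\int_0^\infty P_tF\,dt$ pointwise, for all $F\in\C_c(E)$. Integrals with no
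indicated measure are Lebesgue integrals over $\O$.

\section{Powers of the Green potential and the Complete Maximum Principle}
\label{sec:cmp}

In this section and the next, $d\ge3$ and $1\le\beta<\frac d{d-2}$. We abbreviate $k=g^\beta$ and $K=\GbO$. We
need three classical facts (see \cite{Doob,PortStone}).
\begin{enumerate}[(G1)]
\item The kernel $g$ is symmetric. The function $g(\cdot,y)$ is nonnegative, superharmonic in $\O$, harmonic in
$\O\setminus\{y\}$, and tends to $0$ at $\partial$.
\item If $g_d(x)=C(d)\|x\|^{2-d}$ is the Newtonian kernel, then $g(x,y)\le g_d(x-y)$, and
$g(x,y)/g_d(x-y)\to1$ as $y\to x$.
\item For a compact $S\subset\O$, let $H(x,\cdot)$ be the sub-probability law of the point where the killed BM,
started at $x$, first enters $S$. Then $\int s(\xi)H(x,d\xi)\le s(x)$ for every superharmonic $s\ge0$. By the
strong Markov property, $g(x,y)=\int g(\xi,y)H(x,d\xi)$ for a.e.\ $y\in S$.
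\end{enumerate}
Let $S\subset\O$ be compact. By (G2), the functions $k(x,\cdot)$ are bounded in $L^p(S)$ for some $p>1$, hence
uniformly integrable. With (G1), this shows that $x\mapsto k(x,\cdot)$ is continuous from $\hat\O$ to $L^1(S)$ and
null at $\partial$. So $K$ sends bounded Borel functions vanishing off $S$ into $\C_0(\O)$. By the
Arzel\`a--Ascoli theorem, it acts on $\C(S)$ as a compact operator.

\begin{lemma}
\label{lem:mink}
Let $h\ge0$ be a bounded Borel function vanishing off a compact set $S\subset\O$, and let $s\ge0$ be
superharmonic in $\O$. If $Kh\le s^\beta$ on $S$, then $Kh\le s^\beta$ on $\O$.
\end{lemma}

\begin{proof}
By (G3) and Minkowski's integral inequality in $L^\beta(h\,dy)$,
$$
Kh(x)^{1/\beta}=\Big\|\int_S g(\xi,\cdot)\,H(x,d\xi)\Big\|_{L^\beta(h\,dy)}
\le\int_S Kh(\xi)^{1/\beta}H(x,d\xi)\le\int_S s(\xi)\,H(x,d\xi)\le s(x).\qedhere
$$
\end{proof}

The next lemma gives an approximate balayage of $s^\beta$ onto $S$.

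\begin{lemma}
\label{lem:bal}
Let $S\subset\O$ be compact and $\e>0$. Let $w=s^\beta$, where $s\ge0$ is superharmonic in $\O$ and its
restriction to $S$ is finite and continuous. Then there is $h\ge0$, continuous on $S$ and zero elsewhere, such that
$$
Kh+\e h=w\ \text{ on }S,\qquad Kh\le w\ \text{ on }\O .
$$
\end{lemma}

\begin{proof}
The continuous map $h\mapsto\e^{-1}(w-Kh)^+$ sends the closed convex set $\{h\in\C(S):0\le h\le w/\e\}$ into a
compact subset of itself. By Schauder's theorem it has a fixed point, so $\e h=(w-Kh)^+$ on $S$. Then $Kh\le w$
on $\{h>0\}$ and, by continuity, on $\supp h$. Lemma \ref{lem:mink} gives $Kh\le w$ on $\O$, so the positive part
can be removed.
\end{proof}

\begin{definition}
A positive integral operator $K$ satisfies the CMP if the following holds for every real Borel function $f$ and
every constant $c\ge0$: if $Kf^+\le Kf^-+c$ on $\{f>0\}$, then $Kf^+\le Kf^-+c$ everywhere.
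\end{definition}

\begin{theorem}
\label{the:cmp}
The operator $K=\GbO$ satisfies the CMP.
\end{theorem}

\begin{proof}
Assume the inequality on $\{f>0\}$, and fix $z$ with $f(z)\le0$. Let $S\subset\{f>0\}$ be a compact set on which
$f$ is bounded, and put $f_S=f\ind_S$. By inner regularity, $Kf^+(z)$ is the supremum of $Kf_S(z)$ over such
sets, so it suffices to bound $Kf_S(z)$.

Fix $\e>0$. Since $z\notin S$, Lemma \ref{lem:bal} applies to $w=k(\cdot,z)$ and to $w=1$. Call the resulting
functions $h$ and $e$. By the symmetry of $k$,
\begin{equation}
\label{eq:mass}
\int h=\int h\,(Ke+\e e)=\int e\,(Kh+\e h)=Ke(z)\le1 .
\end{equation}
We now use symmetry again, with $Kf_S\le Kf^-+c$ on $S$ and $Kh\le k(\cdot,z)$ on $\O$:
\begin{align*}
Kf_S(z)&=\int f_S\,(Kh+\e h)=\int h\,(Kf_S+\e f_S)\\
&\le\int f^-\,Kh+\big(c+\e\|f_S\|_\infty\big)\int h\ \le\ Kf^-(z)+c+\e\|f_S\|_\infty .
\end{align*}
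Let $\e\downarrow0$.
\end{proof}

\section{The Feller semigroup, proof of Theorem \ref{the:1}}
\label{sec:feller}

We use the Hille--Yosida theorem in the following form \cite[Chapter III]{RogersWilliams}. Let
$(U^\lambda)_{\lambda>0}$ be positive operators on $\C_0(E)$ that satisfy the resolvent equation and
$\|\lambda U^\lambda\|\le1$. If their common range is dense, they form the resolvent of a unique Feller semigroup.
The range is dense as soon as $\lambda U^\lambda v\to v$ pointwise as $\lambda\to\infty$, for all $v\in\C_0(E)$,
because bounded pointwise convergence in $\C_0(E)$ is weak convergence.

The next statement is given for a general space so that it also serves in Section \ref{sec:plane}.

\begin{proposition}
\label{pro:hunt}
Let $m$ be a Radon measure on $E$, let $k:E\times E\to[0,\infty]$ be symmetric and Borel, and put
$KF=\int k(\cdot,y)F(y)\,m(dy)$. Assume that
\begin{enumerate}[(a)]
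\item $K$ maps $\C_c(E)$ into $\C_0(E)$;
\item $K$ satisfies the CMP;
\item for each $z\in E$, the only sub-probability $\mu$ with $\int KF\,d\mu=KF(z)$ for all $F\in\C_c(E)$ is
$\delta_z$.
\end{enumerate}
Then $K$ is the Green potential of a unique Feller semigroup on $\C_0(E)$.
\end{proposition}

\begin{proof}
For $\lambda>0$, the space $R_\lambda=\{F+\lambda KF:F\in\C_c(E)\}$ is dense in $\C_0(E)$. Indeed, let $\mu$ be a
finite signed measure that annihilates it. By (a), Fubini's theorem and symmetry, $\mu=h\,m$, where
\begin{equation}
\label{eq:hom}
K|h|<\infty\quad\text{and}\quad h+\lambda Kh=0\qquad m\text{-a.e.}
\end{equation}
Set $h=0$ on the exceptional null set. Then $Kh^+\le Kh^-$ on $\{h>0\}$, hence everywhere by (b). So $h\ge0$ a.e.
The same applies to $-h$, and $\mu=0$.

Let $v=F+\lambda KF\in R_\lambda$. On $\{F>0\}$ we have $\lambda KF\le v$, so (b) gives
$\lambda KF\le\|v^+\|_\infty$ on $E$. Applying this to $\pm F$, we see that the formula
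\begin{equation}
\label{eq:res}
U^\lambda(F+\lambda KF)=KF,\qquad F\in\C_c(E),
\end{equation}
defines a bounded operator on $R_\lambda$. Its extension to $\C_0(E)$ satisfies
$\lambda U^\lambda v\le\|v^+\|_\infty$, so $\lambda U^\lambda$ is a positive contraction. By \eqref{eq:res},
$U^\lambda(F+\lambda'KF)=KF+(\lambda'-\lambda)U^\lambda KF$. This is the resolvent equation
$U^\lambda=U^{\lambda'}+(\lambda'-\lambda)U^\lambda U^{\lambda'}$ on $R_{\lambda'}$, and it extends by density.

As $\lambda\to\infty$, we have $\|KF-\lambda U^\lambda KF\|_\infty=\|U^\lambda F\|_\infty\to0$. By (c), the
only vague limit point of the sub-probabilities $\lambda U^\lambda(z,\cdot)$ is $\delta_z$. Hence
$\lambda U^\lambda v\to v$ pointwise, and $(U^\lambda)$ is the resolvent of a Feller semigroup $(P_t)$.

For nonnegative $F\in\C_c(E)$, \eqref{eq:res} gives $0\le U^\lambda F\le KF$, so
$\|\lambda U^\lambda F\|_\infty\to0$ as $\lambda\downarrow0$. By density this holds with any element of $\C_0(E)$
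in place of $F$, in particular with $KF$. Then \eqref{eq:res} gives $U^\lambda F\to KF$, that is,
$KF=\int_0^\infty P_tF\,dt$.

Finally, the resolvent of any Feller semigroup with Green potential $K$ satisfies \eqref{eq:res}, by Fubini's
theorem. Since $R_\lambda$ is dense, it equals $(U^\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the:1}]
Take $E=\O$ with Lebesgue measure. Conditions (a) and (b) were proved in Section \ref{sec:cmp}. Let $z,\mu$ be as
in (c), and put $p_r=K\ind_{B(z,r)}$ for small $r$. The Radon measures $F\mapsto\int KF\,d\mu$ and
$F\mapsto KF(z)$ coincide, so $\int p_r\,d\mu=p_r(z)$.

Let $a_r=\int_{B(0,r)}g_d^\beta$. Since $g_d$ is radially decreasing, (G2) gives $p_r\le a_r$ everywhere. It
also gives $p_r(z)/a_r\to1$ as $r\downarrow0$, and $p_r(x)=O(r^d)=o(a_r)$ for $x\ne z$. Thus $p_r/p_r(z)$
converges boundedly to $\ind_{\{z\}}$. It follows that $\mu(\{z\})=1$, which is (c).

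Proposition \ref{pro:hunt} now provides the semigroup and its uniqueness. A Feller semigroup on $\C_0(\O)$ is
the transition semigroup of a Markov process with c\`adl\`ag paths in $\hat\O$, absorbed at $\partial$ and unique in
law \cite[Chapter III]{RogersWilliams}. Its mean occupation measure on $\O$, starting from $x$, is $k(x,y)\,dy$. By
(G2), every $F\in\C_b(\O)\cap L^1(\O,dx)$ is integrable for this measure, and \eqref{eq:main} follows.
\end{proof}

\section{Dimension $d=2$, powers and exponentials}
\label{sec:plane}

Now $\O\subset\RR^2$ is regular and Greenian. Facts (G1) and (G3) remain true, except that $g(x,y)$ need not
tend to $0$ as $\|x\|\to\infty$. To replace (G2), recall that $g(\cdot,y)$ is the least nonnegative function on
$\O$ that differs from $-\frac1\pi\log\|\cdot-y\|$ by a harmonic function.

Let $\nu$ be a probability with compact support in $\O^c$, and put $L(x)=\frac1\pi\int\log\|x-a\|\,\nu(da)$. If
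$|L(x)-\frac1\pi\log(r\vee\|x-y\|)|\le C$ for all $x\in\O$, then comparison with
$L+C-\frac1\pi\log\|\cdot-y\|$ gives
\begin{equation}
\label{eq:log}
g(x,y)\le2C+\frac1\pi\log^+\frac r{\|x-y\|},\qquad x\in\O .
\end{equation}
We make two choices of $\nu$.
\begin{enumerate}[(i)]
\item Let $\nu$ be the equilibrium measure of a nonpolar compact subset of $\O^c$. Then $L$ is bounded below, and
\eqref{eq:log} holds with $r=1$, uniformly for $y$ in a bounded set.
\item Let $D$ be a disc of radius $r$ with $|D\setminus\O|\ge|D|/2$, and let $\nu$ be uniform on $D\setminus\O$.
By scaling, \eqref{eq:log} holds for $y\in D\cap\O$ with an absolute constant $C$.
\end{enumerate}

\subsection{Powers}

Let $k=g^\beta$ and $K=\GbO$. With the bound (i) in place of $g_d$, Section \ref{sec:cmp} and the estimates on
$p_r$ remain valid, with one exception. For $F\in\C_c(\O)$, the function $KF$ is bounded, continuous and null at
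the boundary points of $\O$, but it may fail to vanish as $\|x\|\to\infty$. The next lemma deals with this.

\begin{lemma}
\label{lem:inf}
Let $F\in\C_c(\O)$ be nonnegative and $\lambda>0$. If $u\ge0$ is Borel and $u+\lambda Ku=KF$ on $\O$, then
$u(x)\to0$ as $\|x\|\to\infty$.
\end{lemma}

\begin{proof}
Extend all functions by $0$ outside $\O$. We have $u\in L^2$, since $\int u^2\le\int u\,KF=\int F\,Ku<\infty$. Put
$$
h=\lambda u,\qquad V=(KF)^{1/\beta},\qquad v=(Kh)^{1/\beta},\qquad \ell(y)=\tfrac1\pi\log^+(2/\|y\|),
$$
so that $0\le V-v\le u^{1/\beta}$. Let $A_r\phi(x)$ denote the mean of $\phi$ over $B(x,r)$.

The function $V$ is bounded and continuous. It is subharmonic in $\RR^2\setminus\supp F$, by Minkowski's
inequality and because it is nonnegative and null on $\O^c$. For large $r$, its circular means are a bounded
convex function of $\log r$, so the measure $\Delta V$ is finite near infinity. There, Jensen's formula gives
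$0\le A_2V-V\le\frac12\ell*\Delta V$. Since also $u\in L^2$, the function
$$
\eta=(A_2V-V)+u^{1/\beta}+(\ell^\beta*h)^{1/\beta}
$$
satisfies $A_1\eta(x)\to0$ as $\|x\|\to\infty$.

Let $\|x\|$ be large and $\xi\in B(x,1)$. Put $q=(g(\xi,\cdot)/v(\xi))^{\beta-1}$, or $q=0$ if $v(\xi)=0$, and let
$s=\int g(\cdot,y)q(y)h(y)\,dy$. Then $s(\xi)=v(\xi)$, and $s\le v$ by H\"older's inequality. As $s$ is
superharmonic in $\O$ and $0\le V-s\le V$, the function $V-s$ is subharmonic in $\RR^2\setminus\supp F$.

For $y\in\O$, the function $g(\cdot,y)+\frac1\pi\log\|\cdot-y\|$ is subharmonic in $\RR^2$. Hence the mean of
$g(\cdot,y)$ over $B(\xi,2)$ is at least $g(\xi,y)-\ell(\xi-y)$. By H\"older's inequality again,
$A_2s(\xi)\ge v(\xi)-(\ell^\beta*h)(\xi)^{1/\beta}$. Therefore
$$
(V-v)(x)\le(V-s)(x)\le A_1(V-s)(x)\le4A_2(V-s)(\xi)\le4\eta(\xi).
$$
Averaging over $\xi$ shows that $V-v\to0$ at infinity. The same then holds for $u=V^\beta-v^\beta$.
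\end{proof}

\begin{proof}[Proof of Theorem \ref{the:2}, part 1]
With $L$ as in (i), choose a constant $C$ so that $w=L+C\ge1$. This function is harmonic in $\O$ and tends to
$\infty$ with $\|x\|$. Since $w^{1/\beta}$ is superharmonic, we may take $e$ in \eqref{eq:mass} to be the function
that Lemma \ref{lem:bal} associates with $w$. We get $\int hw\le w(z)$, so Theorem \ref{the:cmp} also holds with
$cw$ in place of $c$.

Consider the kernel $k(x,y)/(w(x)w(y))$ and the measure $w^2dy$, whose operator is $F\mapsto w^{-1}K(wF)$. It
satisfies (a) and (b) of Proposition \ref{pro:hunt}, and (c) follows by testing with $p_r/w$. Let
$(\tilde U^\lambda)$ be the resulting resolvent, and set $U^\lambda F=w\,\tilde U^\lambda(F/w)$. These kernels form a
resolvent with potential $K$, and $\lambda U^\lambda F\to F$ pointwise as $\lambda\to\infty$, for $F\in\C_0(\O)$.

For nonnegative $F\in\C_c(\O)$, the function $u=U^\lambda F$ is continuous and solves $u+\lambda Ku=KF$. By
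$u\le KF$ and Lemma \ref{lem:inf}, it belongs to $\C_0(\O)$. Moreover $u=K(F-\lambda u)$ is at most
$\|F\|_\infty/\lambda$ on $\{F>\lambda u\}$, hence everywhere by the CMP. So $\lambda U^\lambda$ is a positive
contraction of $\C_0(\O)$, and the Hille--Yosida theorem gives the semigroup. It is unique because the equation
$u+\lambda Ku=KF$ has only one nonnegative solution, by the argument following \eqref{eq:hom}.
\end{proof}

\subsection{Exponentials}

Let $k=e^{\alpha g}$ with $0<\alpha<2\pi$, let $k=1$ when either argument is $\partial$, and let $K$ be the
corresponding operator. We first construct test functions at the boundary.

Suppose $|\O^c|>0$. Join a point of $\O$ to a density point of $\O^c$ by a segment. By continuity, for each small
$r$ there is a disc $D_r$ of radius $r$, centered on this segment, with $|D_r\cap\O|=|D_r|/2$. Let $f_r$ be the
uniform probability density on $D_r\cap\O$. The bound (ii), with $\alpha/\pi<2$, and the regularity of $\O$ give
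\begin{equation}
\label{eq:fr}
\sup_r\|Kf_r\|_\infty<\infty,\qquad \lim_{r\downarrow0}Kf_r(x)=1\quad\text{for all }x\in\hat\O .
\end{equation}

\begin{proof}[Proof of Theorem \ref{the:2}, part 2]
We apply Proposition \ref{pro:hunt} to $E=\hat\O$ with Lebesgue measure.

(a) Using (ii) with $|D|=2|\O|$, we get \eqref{eq:log} uniformly in $y$. So the functions $k(x,\cdot)$ are bounded
in $L^p(\O)$ for some $p>1$. Also $g(\cdot,y)$, extended by $0$, is integrable and subharmonic off $y$, so it
vanishes at infinity. Hence $x\mapsto k(x,\cdot)$ is continuous from $\hat\O$ to $L^1(\O)$.

(b) Lemma \ref{lem:mink} holds with $e^{\alpha s}$ in place of $s^\beta$, provided $\int h\le1$. To see this,
complete $H(x,\cdot)$ to a probability by an atom at $\partial$. As $Kh(\partial)=\int h\le1$, H\"older's
inequality gives
$$
\log Kh(x)\le\int_{S\cup\{\partial\}}\log Kh(\xi)\,H(x,d\xi)\le\alpha s(x).
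$$
Thus Lemma \ref{lem:bal} holds for $w=e^{\alpha s}$ whenever the fixed point $h$ satisfies $\int h\le1$. For
$w=1$ this is clear, since $\int h\le Kh\le1$ on $\{h>0\}$. For $w=k(\cdot,z)$, $z\notin S$, we have $Kh+\e h=w$ on
$\supp h$. So \eqref{eq:mass} applies, with $e$ given by the case $w=1$ for the compact set $\supp h$. The proof of
Theorem \ref{the:cmp} now goes through for every $z\in\hat\O$, with compact sets $S\subset\O$.

(c) For $z\in\O$, the bound (i) shows that $p_r/p_r(z)$ again converges boundedly to $\ind_{\{z\}}$. For
$z=\partial$, the hypothesis reads $\int KF\,d\mu=\int F$. Taking $F=f_r$ and using \eqref{eq:fr}, we get
$\mu(\hat\O)=1$. Taking $F=1$, we get $\mu(\O)=0$, because $K1>|\O|=K1(\partial)$ on $\O$.
\end{proof}

We close by showing that the hypotheses of part 2 are needed.

\begin{proposition}
\label{pro:no}
Assume $|\O^c|>0$. No Feller semigroup on $\C_0(\O)$ satisfies $\int_0^\infty P_tF\,dt=KF$ on $\O$ for all
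$F\in\C_c(\O)$. If $|\O|=\infty$, no Feller semigroup on $\C(\hat\O)$ does so either.
\end{proposition}

\begin{proof}
Suppose there is one, with resolvent $(U^\lambda)$. Take $F\in\C_c(\O)$ nonnegative and nonzero, and put
$u=U^\lambda F$. The resolvent equation gives $\lambda\int u\le\lambda Ku\le KF$ on $\O$, so $u$ is integrable.
In both cases it follows that $u(\partial)=0$, and therefore $u+\lambda Ku=KF$ on $\O$.

Integrate this identity against $f_r$ and let $r\downarrow0$. By symmetry and \eqref{eq:fr}, we obtain
$\lambda\int u=\int F$. Since $k\ge1$, this gives $U^\lambda F=KF-\lambda Ku\le KF-\int F$ for every $\lambda>0$.
That contradicts $U^\lambda F\uparrow KF$ as $\lambda\downarrow0$.
\end{proof}

\end{document}
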